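\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\done}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A Sharp Barta Theorem for Minimal Submanifolds\\ and Geometric Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the vector field form of Barta's theorem to a sharp statement in every codimension. For any open set $\Omega\subset\R^n$ and $2\le m\le n$, the infimum of the fundamental tones of the $m$-dimensional minimal submanifolds immersed in $\Omega$ equals a max-min over vector fields on $\Omega$. In a Riemannian manifold we prove the same lower bound and show that it is sharp among varifolds. As applications, we show that the bounds given by ambient functions can be arbitrarily far from optimal, we compute the best constant for convex prisms, and we show that the bound is sharp among complete minimal surfaces.
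\end{abstract}

\section{Introduction}

Let $M$ be a Riemannian manifold without boundary, not necessarily complete. Its fundamental tone is
$$\lambda^*(M)=\inf\Big\{\frac{\int_M|\nabla f|^2}{\int_M f^2}:\ 0\ne f\in C_0^\infty(M)\Big\}.$$
For the interior of a compact manifold with boundary, this is the first Dirichlet eigenvalue $\lambda_1$. Barta \cite{barta} observed that $\lambda^*(M)\ge\inf(-\Delta u/u)$ for positive functions $u$. In Euclidean domains, Protter \cite{protter} and Hersch \cite{hersch} replaced $-\nabla\log u$ by an arbitrary vector field. The following Riemannian version, which builds on Cheung--Leung \cite{CL}, is the main result of \cite{BM}.

\begin{theorem}[Bessa--Montenegro, \cite{BM}]\label{thmBM}
For every locally integrable vector field $X$ on $M$ with locally integrable weak divergence,
$$\lambda^*(M)\ge\inf_M(\diver X-|X|^2).$$
If $M$ is the interior of a compact manifold with smooth boundary, the supremum over $X$ of the right-hand side equals $\lambda^*(M)$.
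\end{theorem}

This intrinsic statement is well understood. Equality holds on every manifold, because an open manifold carries a positive solution of $\Delta u+\lambda^*u=0$, as in \cite{FCS}. Versions for the $p$-Laplacian are given in \cite{LMS,silva}.

In applications to minimal submanifolds, however, one does not know $M$. One knows only a region that contains it. The model result is the following.

\begin{theorem}[Cheng--Li--Yau \cite{CLY}; see also \cite{BM}]\label{thmCLY}
If $M^m$ is minimally immersed in a ball of radius $r$ in $\R^n$, then $\lambda^*(M)\ge\lambda_1(B_{\R^m}(r))$.
\end{theorem}

Cylinders are treated in \cite{BC}. For general sets, Bessa--Jorge--Mari \cite{BJM} apply Barta's inequality to restrictions of ambient functions. The constant that governs this method is the principal eigenvalue of the truncated Laplacian \cite{BGI,BJM},
$$\mu_m(\Omega)=\sup\{\mu:\ \cP^+_m(D^2u)+\mu u\le0\text{ in }\Omega\text{ for some }u>0\}.$$
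Here $\cP^+_m$ is the sum of the $m$ largest eigenvalues, $u$ is lower semicontinuous, and the inequality is meant in the viscosity sense. To our knowledge, the optimal lower bound for $\lambda^*(M)$ was known only for special regions such as balls. We determine it for every open subset of $\R^n$.

\begin{definition}\label{defbeta}
Let $N$ be a Riemannian $n$-manifold. For $K\subset N$, let $G_m(K)$ be the set of tangent $m$-planes at points of $K$. If $P$ is such a plane, with orthonormal basis $e_i$, write $\diver_PX=\sum\langle\nabla_{e_i}X,e_i\rangle$, and let $X^P$ be the projection of $X$ on $P$. Set
$$\beta_m(N)=\inf_K\ \sup_X\ \min_{P\in G_m(K)}\big(\diver_PX-|X^P|^2\big),$$
where $K$ runs over the nonempty compact sets and $X$ over the smooth vector fields.
\end{definition}

\begin{definition}
A balanced pair $(V,\xi)$ in $N$ consists of a compactly supported probability measure $V$ on $G_m(N)$ and a field $\xi\in L^2(V)$, with $\xi(P)\in P$, such that
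\begin{equation}\label{balanced}
\int\diver_PX\,dV=-2\int\langle\xi,X\rangle\,dV\qquad\text{for all smooth }X.
\end{equation}
Its energy is $\int|\xi|^2dV$.
\end{definition}

The model is the varifold $f^2\,d\mathrm{vol}_M$ of a minimal submanifold, with $\xi=\nabla f/f$. A general balanced pair need not be rectifiable, and $\xi$ need not be a gradient.

\begin{theorem}\label{thmRiem}
Let $N$ be a Riemannian $n$-manifold and $1\le m\le n$. Every minimal immersion $M^m\to N$ satisfies $\lambda^*(M)\ge\beta_m(N)$. Moreover, $\beta_m(N)$ is the infimum of the energies of balanced pairs, and $\beta_n(N)=\lambda^*(N)$.
\end{theorem}

Our main result is that in Euclidean space this bound cannot be improved, even for smooth minimal submanifolds.

\begin{theorem}\label{thmMain}
Let $\Omega\subset\R^n$ be any nonempty open set and $2\le m\le n$. Then
\begin{equation}\label{eqMain}
\inf\{\lambda^*(M):\ M^m\to\Omega\text{ a smooth minimal immersion}\}=\beta_m(\Omega).
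\end{equation}
This number is the largest $\lambda$ for which some $X\in L^2_{loc}(\Omega;\R^n)$ satisfies
\begin{equation}\label{weak}
\diver_PX-|X^P|^2\ge\lambda\quad\text{in distributions, for every $m$-plane }P\subset\R^n.
\end{equation}
\end{theorem}

For $m=n$ this is Theorem \ref{thmBM}, with equality. For a ball, the common value in (\ref{eqMain}) is the constant of Theorem \ref{thmCLY}.

If $X=-\nabla\log u$, the left-hand side of (\ref{weak}) is $-\operatorname{tr}_PD^2u/u$. So gradient fields give the truncated Laplacian bound. They are enough in codimension zero. Our first application shows that they are not enough in any positive codimension.

\begin{corollary}\label{corGrad}
For $2\le m<n$ there is an open set $\Omega\subset\R^n$ with $\mu_m(\Omega)=0$ and $\beta_m(\Omega)\ge1/144$. Among bounded open sets, the ratio $\beta_m/\mu_m$ is unbounded.
\end{corollary}

Our second application shows that flat sections need not be optimal, even in a convex set.

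\begin{corollary}\label{corPrism}
Let $2\le m<n$, and let $D\subset\R^{n-m+1}$ be a bounded open convex set with circumradius $r$. The infimum of $\lambda^*(M)$ over the minimal immersions $M^m\to D\times\R^{m-1}$ is $\pi^2/(4r^2)$.
\end{corollary}

For the equilateral triangle of side $1$ this value is $3\pi^2/4$, while every flat section of the prism has $\lambda^*\ge\pi^2$. The same triangle shows that (\ref{eqMain}) fails for $m=1$, so the range of $m$ in Theorem \ref{thmMain} is exact.

Finally, \cite{BM} applies Theorem \ref{thmBM} to complete bounded minimal surfaces. Completeness does not improve the constant.

\begin{corollary}\label{corComplete}
For every nonempty open $\Omega\subset\R^n$, $n\ge3$, the infimum of $\lambda^*(M)$ over the complete minimal surfaces immersed in $\Omega$ is $\beta_2(\Omega)$.
\end{corollary}

\begin{remark}
{\rm We prove (\ref{eqMain}) only for Euclidean open sets. For a curved $N$ and $m<n$, we obtain sharpness only among balanced pairs, and we leave sharpness among smooth minimal submanifolds open.}
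\end{remark}

Several of our tools are borrowed. The duality in Theorem \ref{thmRiem} is a standard separation argument, in the spirit of Sullivan \cite{sullivan}. White \cite{white} relates isoperimetric inequalities to stationary varifolds in a similar way. Lifting a function to its graph is a familiar device in the calculus of variations \cite{BF}. Gluing with Scherk surfaces goes back to Traizet \cite{traizet} and Kapouleas \cite{kapouleas}, who use the singly periodic ones. The eigenvalue count in Section \ref{secCount} adapts an argument of Montiel--Ros \cite{MR}. The new step is Proposition \ref{propReal}, which turns any balanced pair into a smooth minimal submanifold.

\section{Barta's theorem in every codimension}

\subsection{Proof of Theorem \ref{thmRiem}}

Let $M\to N$ be minimal, let $f\in C_0^\infty(M)$, and let $X$ be a smooth field on $N$ with tangential part $X^\top$. By minimality, $\diver_MX^\top=\diver_{TM}X$. Integration by parts gives
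$$\int_Mf^2\big(\diver_{TM}X-|X^\top|^2\big)=\int_M|\nabla f|^2-\int_M|\nabla f+fX^\top|^2\le\int_M|\nabla f|^2.$$
Taking for $K$ the image of $\supp f$, we get $\lambda^*(M)\ge\beta_m(N)$. In the same way, (\ref{balanced}) gives
$$\int(\diver_PX-|X^P|^2)\,dV\le\int|\xi|^2dV.$$
So $\beta_m(N)$ is at most the energy of any balanced pair.

Conversely, fix $K$ and suppose that the sup-min $b$ in Definition \ref{defbeta} is finite. The integral $\int(\diver_PX-|X^P|^2)dV$ is concave in $X$. It is affine and continuous in $V$ on the compact convex set of probability measures on $G_m(K)$. By the minimax theorem \cite{fan}, there is a $V$ for which this integral is at most $b$ for all $X$. Replacing $X$ by $sX$ and optimizing in $s\in\R$, we obtain
$$\Big(\int\diver_PX\,dV\Big)^2\le4b\int|X^P|^2dV.$$
The Riesz theorem now gives $\xi$ satisfying (\ref{balanced}), with energy at most $b$.

Finally let $m=n$. The identity immersion gives $\beta_n(N)\le\lambda^*(N)$. For the reverse inequality we may assume that $N$ is connected. If $N$ is closed, take $X=0$. Otherwise enclose $K$ in a smooth relatively compact domain, with first eigenfunction $u>0$, and take $X=-\nabla\log u$ near $K$. \done

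\subsection{Proof of Theorem \ref{thmMain}}

We begin with the statement about (\ref{weak}). If $X$ satisfies (\ref{weak}), then by Jensen's inequality its mollifications satisfy it on any given compact set. Hence $\lambda\le\beta_m(\Omega)$.

The number $\beta=\beta_m(\Omega)$ is nonnegative, and it is finite because $\Omega$ contains a flat disc. Choose smooth fields $X_i$ satisfying (\ref{weak}) with $\lambda=\beta-1/i$ on the $i$-th set of a compact exhaustion. Averaging over $P$ gives $\diver X_i\ge|X_i|^2-n$ there. Testing with squares of cutoff functions shows that $X_i$ is bounded in $L^2_{loc}$. By lower semicontinuity, a weak limit satisfies (\ref{weak}) with $\lambda=\beta$.

For $m=n$, equality in (\ref{eqMain}) is attained by $M=\Omega$. For $m<n$, Theorem \ref{thmRiem} reduces (\ref{eqMain}) to the following statement.

\begin{proposition}\label{propReal}
Let $2\le m<n$, let $(V,\xi)$ be a balanced pair in $\Omega\subset\R^n$, and let $\lambda>\int|\xi|^2dV$. Then some minimal immersion $M^m\to\Omega$ has $\lambda^*(M)<\lambda$.
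\end{proposition}

The proof occupies the rest of this section. We first replace $(V,\xi)$ by families of parallel flat sheets, whose tensions balance across finitely many interfaces. At each interface we connect the sheets by a joint of small volume, made of flat pieces and Scherk surfaces. The result has exponentially small mean curvature. We then make it exactly minimal outside a set of small capacity.

\subsection{Piecewise constant tensions}

We identify an $m$-plane with the orthogonal projection onto it. Call an orthonormal frame of $\R^n$ {\em rational} if it is obtained from the standard frame by finitely many rotations of two frame vectors, each through an angle with rational sine and cosine. Let $\cP$ be the set of planes spanned by $m$ vectors of a rational frame. It is dense in the Grassmannian.

Write $z=(x,t)\in\R^n\times\R$. Given $\xi_j\in P_j$, let $S_j=(P_j\,|\,\xi_j)$, an $n\times(n+1)$ matrix. If $x$ ranges over a plane parallel to $P_j$, the gradient of $F(x,\langle\xi_j,x\rangle+b)$ along that plane is $S_j\nabla F$. Divergences of matrices are taken row by row.

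\begin{lemma}\label{lemCells}
There exist
\begin{itemize}
\item a bounded open set $O\Subset\Omega\times\R$ and a function $F\in C_0^\infty(O)$,
\item finitely many hyperplanes of the form $t=\ell(x)$,
\item finitely many pairs $(P_j,\xi_j)$ with $\xi_j\in P_j\in\cP$,
\item functions $\theta_j\ge0$, constant on each cell cut out by the hyperplanes,
\end{itemize}
such that $\supp F$ meets no intersection of two of the hyperplanes, $\diver\sum_j\theta_jS_j=0$ in $O$, and
\begin{equation}\label{cellRay}
\sum_j\int\theta_j|S_j\nabla F|^2\,dz<\lambda\sum_j\int\theta_jF^2\,dz.
\end{equation}
\end{lemma}

\pf Let $\varphi$ be a mollifier with small support. Denote by $y$ the base point of $P$, and set
$$\sigma(x)=\int\varphi(x-y)P\,dV,\qquad\eta(x)=\int\varphi(x-y)\xi\,dV.$$
By (\ref{balanced}), $\diver\sigma=2\eta$. Hence $\Sigma_0=e^{-2t}(\sigma\,|\,\eta)$ is divergence free.

Choose $\chi\in C_0^\infty(\Omega)$ equal to $1$ near $\supp\sigma$. Choose $\psi\in C_0^\infty(\R)$ with $\int\psi^2=1$ and $(1+\int\psi'^2)\int|\xi|^2dV<\lambda$. Put $F=\chi(x)e^t\psi(t)$, and fix $O\supset\supp F$.

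Let $\mathcal L$ be the space of $n\times(n+1)$ matrices whose left $n\times n$ block is symmetric. Since $m<n$, the matrices $(P\,|\,\xi)$ with $\xi\in P\in\cP$ span $\mathcal L$. Fix a basis $S_i'$ of this form.

Approximate the map $P\mapsto(P,\xi(P))$ in $L^2(V)$ by a map with finitely many values $(P_j,\xi_j)$, where $\xi_j\in P_j\in\cP$, taken on Borel sets $A_j$. Put
$$\theta_j^0=e^{-2t}\int_{A_j}\varphi(x-y)\,dV.$$
Then $\sum\theta_j^0S_j$ is as close to $\Sigma_0$ as we wish, uniformly on $O$, and
$$\sum_j\int\theta_j^0F^2=1,\qquad\sum_j\int\theta^0_j|S_j\nabla F|^2=\Big(1+\int\psi'^2\Big)\sum_j|\xi_j|^2V(A_j).$$
So (\ref{cellRay}) holds for the $\theta_j^0$, with a margin that does not shrink as the approximation improves.

Next we approximate $\Sigma_0$ by a piecewise constant divergence free field. Let $\Psi\in C_0^\infty(\R)$ equal $e^{-2t}$ on a large interval. The field $(-\frac12\Psi'\sigma\,|\,\Psi\eta)$ is smooth, compactly supported and divergence free, and it equals $\Sigma_0$ on $O$. By Fourier inversion, it is a uniform limit on $O$ of finite sums of waves $A\,g(\langle k,z\rangle)$, where $g$ is a sine or a cosine, $A\in\mathcal L$, $Ak=0$ and $k_{n+1}\ne0$. Replace each $g$ by a nearby step function. The resulting sum $\Sigma$ is divergence free and uniformly close to $\Sigma_0$ on $O$. It is constant on the cells of a finite family of hyperplanes $t=\ell(x)$.

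Add more such hyperplanes, so that the cells meeting $O$ are small. On each of these cells let $\theta_j$ be one of the values of $\theta_j^0$. There we have
$$\Sigma-\sum_j\theta_jS_j=\sum_ic_iS_i',\qquad|c_i|\le\epsilon,$$
where the $c_i$ are constant on cells and $\epsilon$ is as small as we wish. Adjoin the matrices $S_i'$ to the list, with weights $c_i+\epsilon\ge0$. The total is now $\Sigma$ plus a constant matrix, so it is divergence free in $O$. For small $\epsilon$, (\ref{cellRay}) still holds.

Finally, subspaces of codimension two have zero capacity. A logarithmic cutoff therefore makes $F$ vanish near the intersections of the hyperplanes while preserving (\ref{cellRay}). \done

\subsection{Joints}

Fix $\delta\in(0,1)$, and let $\tau>0$ be small compared with $\delta$. In this subsection and the next, $C$ denotes constants independent of $\delta$ and $\tau$. For $P\in\cP$, the planes of the family $P+\Z^n$ meet $P^\perp$ in a lattice. Let $\gamma_P$ be its number of points per unit volume.

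\begin{definition}
Let $0\ne v\in P\in\cP$ and $\nu=v/|v|$. A fringe of type $(P,v)$ is a family of boundary edges of immersed $m$-manifolds, of the following form. In each plane $P'$ of the family $P+\tau\Z^n$, it consists of edges $\{x\in P':\langle x,\nu\rangle=s_i\}$, $i\in\Z$, with repetitions allowed, such that
\begin{equation}\label{fringe}
\big|s_i-i\,\tau\gamma_P/|v|\big|\le C\delta.
\end{equation}
Near each edge, the manifold lies in $P'$ and has outer conormal $\nu$.
\end{definition}

Up to renumbering, (\ref{fringe}) says that every interval $I$ contains $|v||I|/(\tau\gamma_P)+O(\delta/\tau)$ of the $s_i$. So for $a,b>0$, the union of fringes of types $(P,av)$ and $(P,bv)$ is a fringe of type $(P,(a+b)v)$.

Two fringes of types $(P,v)$ and $(P,-v)$ can be sewn together. In each plane, number their edges $\langle x,\nu\rangle=s_i$ and $\langle x,\nu\rangle=s_i'$ so that $\delta\le s_i'-s_i\le C\delta$. Then insert the flat strips $s_i\le\langle x,\nu\rangle\le s_i'$.

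We use two further building blocks.

\medskip\noindent{\bf Triangle blocks.} Let $v_1+v_2+v_3=0$ in $P$, with $v_1,v_2$ independent. In their span take the triangle $T$ with side lengths $|v_i|$ and outer normals $v_i/|v_i|$. Let $a$ be its area.

Consider the translates of $rT$ by the lattice generated by its sides. Their sides fill three families of complete parallel lines, with spacings $2ra/|v_i|$. Each line has triangles on one side only. Take the product with the orthogonal complement of $v_1,v_2$ in $P$, and place $k$ copies in each plane of $P+\tau\Z^n$. Choose the integer $k$ so that $r=k\tau\gamma_P/(2a)$ lies in $[\delta,2\delta]$. The boundary of this block consists of three fringes, of types $(P,v_1)$, $(P,v_2)$, $(P,v_3)$.

Once strips are attached, each vertex is surrounded by three corners and three half discs. A neighbourhood of it is a branched double cover of a disc, times $\R^{m-2}$. We delete these vertex sets, and what remains is smoothly immersed and flat.

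\medskip\noindent{\bf Scherk blocks.} Call $P_1,P_2\in\cP$ {\em adjacent} if $E=P_1\cap P_2$ has dimension $m-1$ and $P_i=E\oplus\R w_i$, where $w_i\in\mathbb Q^n$ are unit vectors orthogonal to $E$. Let $0\ne v\in E$ and $\nu=v/|v|$. The surface
\begin{equation}\label{scherk}
\mathcal S=\{y_1w_1+y_2w_2+s\nu:\ e^s\sin y_2=\sin y_1\}
\end{equation}
is Scherk's doubly periodic minimal surface, written in oblique coordinates. Its upper ends are the graphs
$$y_2=\pi k+(-1)^k\arcsin(e^{-s}\sin y_1),\qquad k\in\Z.$$
They converge exponentially, with all derivatives, to the planes $y_2=\pi k$. Likewise the lower ends converge to the planes $y_1=\pi k$.

Choose an integer $k_0>0$ with $k_0w_1,k_0w_2\in\Z^n$. Scale $\mathcal S$ by $k_0\tau/\pi$ and take its product with $E\cap\nu^\perp$. Flatten the ends onto their asymptotic planes by a cutoff in the region $\delta/3\le|\langle x,\nu\rangle|\le2\delta/3$. Discard the part where $|\langle x,\nu\rangle|>\delta$.

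Let $\Lambda$ be the lattice obtained by projecting $\Z^n$ on $E^\perp$. Translate the piece just built by $\tau\gamma$, where $\gamma$ runs over representatives of $\Lambda/k_0(\Z w_1+\Z w_2)$. The upper ends of these translates are indexed by $\Lambda/k_0\Z w_1$. So every plane of $P_1+\tau\Z^n$ contains the same number $n_1$ of them, and
$$n_1\gamma_{P_1}=k_0/\operatorname{covol}\Lambda.$$
The same holds for the lower ends and $P_2$, with the same right-hand side.

Finally, take all translates of this collection by $\kappa\tau\Z\,\nu$, where $\kappa=k_0/(|v|\operatorname{covol}\Lambda)$. The boundary of the resulting block consists of two fringes, of types $(P_1,v)$ and $(P_2,-v)$.

\begin{lemma}\label{lemJoint}
Suppose we are given finitely many fringes, of types $(P_j,v_j)$, with $\sum v_j=0$. Then we can attach finitely many blocks, together with strips, so that no edge remains free. The types of the blocks do not depend on $\delta$ or $\tau$. The attached part, called the joint, has volume at most $C\delta\tau^{m-n-1}$ over each unit ball of $\R^n$.
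\end{lemma}

\pf Let $\mathcal V$ be the direct sum of all lines through the origin in all planes $P\in\cP$, with one summand for each plane and each line in it. Write $[P,v]$ for the vector $v$ in its summand. To a finite union of fringes assign its symbol, the sum of the corresponding $[P,v]$. If the symbol is zero, the fringes can be grouped into opposite pairs and sewn together.

The set of symbols of blocks is invariant under nonzero real scalars. So the sums of such symbols form a linear subspace $\mathcal B\subset\mathcal V$. It suffices to prove that $\sum[P_j,v_j]\in\mathcal B$.

Work modulo $\mathcal B$. The triangle blocks show that $v\mapsto[P,v]$ is linear on each $P$. The Scherk blocks show that $[P_1,v]=[P_2,v]$ when $P_1,P_2$ are adjacent and $v\in P_1\cap P_2$.

Let $e=(e_1,\dots,e_n)$ be a rational frame. For $|I|=m$, let $P_I(e)$ be the span of the $e_i$ with $i\in I$. Exchanging one index gives an adjacent plane. Hence $[P_I(e),e_i]$ is the same for all $I\ni i$. So there is a linear map $\iota_e:\R^n\to\mathcal V/\mathcal B$ with
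$$[P_I(e),v]=\iota_e(v)\qquad\text{for all $I$ and all }v\in P_I(e).$$

Let $e'$ be obtained from $e$ by a rational rotation of $e_i$ and $e_k$. Since $m\ge2$, some $I$ contains both $i$ and $k$. Then $P_I(e)=P_I(e')$, so $\iota_e=\iota_{e'}$ on the span of $e_i,e_k$. If $l\ne i,k$ and $l\in I$, the planes $P_I(e)$ and $P_I(e')$ are equal or adjacent, and both contain $e_l$. So $\iota_e(e_l)=\iota_{e'}(e_l)$.

Thus all rational frames give the same map $\iota$, and $\sum[P_j,v_j]=\iota(\sum v_j)=0$.

For the volume bound, note that each fringe has $(m-1)$-volume at most $C\tau^{m-n-1}$ over a unit ball. Each strip or block contributes at most $C\delta$ times this amount. \done

\subsection{An almost minimal submanifold}

Take the data of Lemma \ref{lemCells}. For each cell meeting $O$, and each $j$ with $\theta_j>0$ on it, intersect the closed cell with the planes
$$\{(x,t):\ x\in P',\ t=\langle\xi_j,x\rangle+b\},\qquad P'\in P_j+\tau\Z^n,\quad b\in b_0+\frac{\tau\gamma_{P_j}}{\theta_j}\Z.$$
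Choose $b_0$ so that none of these planes lies in one of the hyperplanes. Call the intersections {\em sheets}. We regard them as immersed in $\R^n$ by $x$, with the induced metric, and we regard $t$ as a function on them. By convergence of Riemann sums, as $\tau\to0$,
\begin{equation}\label{riemann}
\begin{aligned}
\tau^{n+1-m}\int_{\rm sheets}F^2&\to\sum_j\int\theta_jF^2\,dz,\\
\tau^{n+1-m}\int_{\rm sheets}|\nabla(F\circ z)|^2&\to\sum_j\int\theta_j|S_j\nabla F|^2\,dz.
\end{aligned}
\end{equation}

Let $\Phi\subset\{t=\ell(x)\}$ be a facet meeting $O$. Let $\theta_j^-$ and $\theta_j^+$ be the weights in the cells below and above it. Put
$$v_j=S_j(-\nabla\ell,1)=\xi_j-P_j\nabla\ell.$$
This is the gradient of $t-\ell(x)$ along a sheet of type $j$. The divergence condition of Lemma \ref{lemCells} says that
$$\sum_j\theta_j^-v_j-\sum_j\theta_j^+v_j=0.$$
Extend the sheets of the two cells to the two half spaces. Their edges on the hyperplane then form fringes of types $(P_j,\theta_j^-v_j)$ and $(P_j,-\theta_j^+v_j)$. Sheets with $v_j=0$ have no edge there. So Lemma \ref{lemJoint} provides a joint for $\Phi$. On this joint set $t=\ell(x)$. Then $z=(x,t)$ is continuous across the edges.

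Choose finite unions of open balls $U,U'$ with $\supp F\subset U\Subset U'\Subset O$, such that $\overline{U'}$ meets no intersection of two hyperplanes. Let $\rho>0$, with $\sqrt\rho$ small compared with $\delta$. Define $M$ as the union of
\begin{itemize}
\item the points of the sheets where $z\in U$;
\item for each facet $\Phi$, the points of its joint where $z\in U\cap\Phi$ and the distance to the deleted vertices exceeds $\rho$.
\end{itemize}
Near a point of $U\cap\Phi$, the two cells coincide with the two half spaces. Therefore $M$ is a manifold without boundary, smoothly immersed by $x$ into a fixed compact subset of $\Omega$. The map $z$ is Lipschitz on $M$, with constant $C$. Define $M'\Supset M$ in the same way from $U'$ and $\rho/2$.

Let $\zeta$ be the logarithmic cutoff that vanishes within distance $2\rho$ of the vertices and equals $1$ beyond distance $\sqrt\rho$. Put
$$f=\zeta\cdot(F\circ z).$$
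This function has compact support in $M$, at a distance from $M'\setminus M$ that is bounded below independently of $\tau$.

The vertex sets have $(m-2)$-volume at most $C\delta^{-1}\tau^{m-n-1}$ over a unit ball. Together with Lemma \ref{lemJoint}, this gives
$$\tau^{n+1-m}\int_{\rm joints}|\nabla f|^2\le C\delta+\frac{C}{\delta|\log\rho|}.$$
Fix $\delta$ small, and then fix $\rho$ small. By (\ref{cellRay}) and (\ref{riemann}),
\begin{equation}\label{almost}
\limsup_{\tau\to0}\frac{\int_M|\nabla f|^2}{\int_Mf^2}<\lambda,\qquad\liminf_{\tau\to0}\tau^{n+1-m}\int_Mf^2>0.
\end{equation}

\subsection{Proof of Proposition \ref{propReal}}

From now on, constants may depend on $\delta$ and $\rho$, but not on $\tau$. Dilate the immersion by $R=1/\tau$. The second fundamental form $A$ and its derivatives are then uniformly bounded. So around each point of $M$, the manifold $M'$ is a graph of uniform size with uniformly bounded derivatives. The mean curvature vector $H$ vanishes except where the Scherk ends were flattened. Thus, for large $R$,
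\begin{equation}\label{bounds}
\|H\|_{C^1}\le e^{-cR},\qquad\operatorname{vol}M'\le CR^{n+1},\qquad|x|\le CR.
\end{equation}

For a small normal field $u$, let $\mathcal H(u)$ be the component normal to $M$ of the mean curvature vector of $x+u$. It vanishes exactly where $x+u$ is minimal. We have
$$\mathcal H(u)=H-Ju+\mathcal N(u),\qquad Ju=-\Delta^\perp u-\sum_{i,j}\langle A_{ij},u\rangle A_{ij},$$
where $\mathcal N(0)=0$ and
$$\|\mathcal N(u)-\mathcal N(u')\|_{C^{0,1/2}}\le C\big(\|u\|_{C^{2,1/2}}+\|u'\|_{C^{2,1/2}}\big)\|u-u'\|_{C^{2,1/2}}.$$
The operator $J$ has quadratic form $Q(u)=\int|\nabla^\perp u|^2-|\langle A,u\rangle|^2$, and it has discrete spectrum on $H^1_0(M)$. Let $\mathcal E$ be the span of its eigenfields with eigenvalues in $(-R^{-3},R^{-3})$, and let $d=\dim\mathcal E$.

\begin{lemma}\label{lemCount}
If $m=2$, then $d=o(R^n)$ as $R\to\infty$.
\end{lemma}

We prove this in Section \ref{secCount}. The plan now is to cancel the obstruction $\mathcal E$ by $d$ sources supported in tiny balls, and then to remove those balls.

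\medskip\noindent{\bf Step 1: choice of sources.} For small $r$, cover $M$ by at most $Cr^{-m}R^{n+1}$ balls $B(p_\alpha,r/2)$ of $M'$, such that the doubled balls have bounded overlap. Let $b_\alpha\ge0$ be standard bump functions, equal to $1$ on these balls and supported in $B(p_\alpha,r)$. A {\em source} is a field $b_\alpha e_k^\perp$, where $e_k^\perp$ is the normal part of a coordinate vector.

Extend $u\in\mathcal E$ by zero and regard it as an $\R^n$-valued function. Then $\|Du\|_2\le C\|u\|_2$. The Poincar\'e inequality on each ball gives
$$\|u\|_2^2\le Cr^2\|u\|_2^2+Cr^{-m}\sum_{\phi}\langle u,\phi\rangle_{L^2}^2,$$
where the sum is over all sources $\phi$. For small $r$, the first term on the right can be absorbed. Taking $r$ small and fixed shows that $d\le CR^{n+1}$ in every dimension.

Now take $r=e^{-\epsilon R}$, with $\epsilon>0$ to be chosen. Below, $q$ denotes exponents depending only on $n$, and $R$ is large depending on $\epsilon$. Fix a basis $u_i$ of $\mathcal E$, and choose sources $\phi_1,\dots,\phi_d$ that maximize $|\det\langle u_i,\phi_j\rangle|$. This maximum is positive. By Cramer's rule, every source acts on $\mathcal E$ as a combination of the $\phi_j$ with coefficients in $[-1,1]$. Hence
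$$\|u\|_2\le r^{-q}\max_{j\le d}|\langle u,\phi_j\rangle|\qquad\text{for }u\in\mathcal E.$$
By duality, for each $g\in L^2$ there is a unique $a\in\R^d$ with $g+\sum a_j\phi_j\perp\mathcal E$, and $|a|\le r^{-q}\|g\|_2$.

\medskip\noindent{\bf Step 2: solving the equation.} Let $\mathcal Gg\in H^1_0(M)$ be the solution orthogonal to $\mathcal E$ of
$$Ju=g+\sum a_j\phi_j.$$
On $\mathcal E^\perp$, the inverse of $J$ has norm at most $R^3$. Let $M_s$ be the set of points of $M$ at distance greater than $s$ from $M'\setminus M$. Interior Schauder estimates and (\ref{bounds}) give
$$\|\mathcal Gg\|_{C^{2,1/2}(M_1)}\le r^{-q}\|g\|_{C^{0,1/2}(M)}.$$
Fix $\epsilon=c/(4q)$, with $c$ as in (\ref{bounds}), so that $r^{-q}=e^{cR/4}$.

Let $\chi$ be a cutoff with bounded gradient, equal to $1$ on $M_3$ and supported in $M_2$. For large $R$, the map
$$u\mapsto\mathcal G\big(\chi(H+\mathcal N(u))\big)$$
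is a contraction of the ball of radius $e^{-cR/2}$ in $C^{2,1/2}(M_1)$. Its fixed point satisfies $\mathcal H(u)=-\sum a_j\phi_j$ on $M_3$.

Let $B(p_j,r)$ be the ball that carries $\phi_j$. Then $x+u$ is a minimal immersion of
$$M^*=M_3\setminus\bigcup_{j\le d}\overline{B(p_j,r)},$$
and it is smooth by elliptic regularity. Its metric is $(1+o(1))$ times the old one. After scaling back, its image lies in $\Omega$.

\medskip\noindent{\bf Step 3: the cost of the holes.} Let $\omega_j$ equal $1$ on $B(p_j,2r)$. If $m\ge3$, let it decrease linearly to $0$ at radius $3r$. If $m=2$, let it decrease logarithmically to $0$ at radius $\sqrt r$. Put $\omega=\max_j\omega_j$. In the original scale,
$$\int_M\omega^2+|\nabla\omega|^2\le\begin{cases}Cd\,e^{-\epsilon R}&\text{if }m\ge3,\\ Cd/(\epsilon R)&\text{if }m=2.\end{cases}$$
In both cases this is $o(\tau^{m-n-1})$. For $m\ge3$ we use $d\le CR^{n+1}$, and for $m=2$ we use Lemma \ref{lemCount}.

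The function $f(1-\omega)$ is Lipschitz and has compact support in $M^*$. In the original scale, $f$ and $\nabla f$ are bounded independently of $\tau$. So (\ref{almost}) shows that the Rayleigh quotient of $f(1-\omega)$ on $M^*$ is less than $\lambda$ for small $\tau$. This proves the proposition, given Lemma \ref{lemCount}. \done

\subsection{Proof of Lemma \ref{lemCount}}\label{secCount}

Let $\mathbf n$ be the unit normal of the surface (\ref{scherk}) in its three-dimensional space. Let $\mathbf n_3$ be its component along $\nu$, and let $\mathbf n_1,\mathbf n_2$ be the other two. For a function $u$, write $Q(u)=\int|\nabla u|^2-|A|^2u^2$.

The surface is a union of {\em tiles}. These are the graphs of $s=\log(\sin y_1/\sin y_2)$ over the squares on which the quotient is positive. Each tile is bounded by four lines parallel to $\nu$, and it shares each line with one neighbour. So the tiles are arranged as a square lattice.

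The differential $ds=\cot y_1\,dy_1-\cot y_2\,dy_2$ takes every value exactly once on a tile. Hence the Gauss map sends the open tile conformally onto a hemisphere, where $Q$ becomes $\int|\nabla u|^2-2u^2$. Along each boundary line, $\mathbf n$ sweeps an arc of the equator.

Fix an integer $L\ge2$, and divide the tiles into $L\times L$ groups. For a group $Y$, write $Y_h=Y\cap\{|s|<h\}$.

\medskip\noindent{\bf Claim 1.} {\em There is $c_L>0$ such that, for all large $h$, we have $Q(u)\ge c_L\int_{Y_h}|\nabla u|^2$ whenever $u\in H^1(Y_h)$ satisfies the $L^2+2$ conditions}
$$\int_{T\cap Y_h}|A|^2u=0\ \text{ for each tile }T\subset Y,\qquad\int_{Y_h}|A|^2u\,\mathbf n_i=0\ \text{ for }i=1,2.$$

Suppose not. Then there are $h_k\to\infty$ and functions $u_k$ satisfying the conditions, with $\int|A|^2u_k^2=1$ and $\int|\nabla u_k|^2\le1+o(1)$. The ends of $Y$ are finitely many half strips, on which $|A|$ decays exponentially. The integral of $u_k^2$ over $\{j<|s|<j+1\}$ is at most $C(1+j)$. So a subsequence converges weakly to a function $u$ on $Y$ that satisfies the conditions, with
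$$\int|\nabla u|^2\le\int|A|^2u^2=1.$$

The first nonzero Neumann eigenvalue of the hemisphere is $2$, with eigenfunctions $\mathbf n_1,\mathbf n_2$. Since $u$ has mean zero on each hemisphere, it is a combination of $\mathbf n_1,\mathbf n_2$ on each tile. Traces agree along the common lines, so the coefficients are the same on all tiles. The last two conditions then force $u=0$, a contradiction.

\medskip\noindent{\bf Claim 2.} {\em There is an $(L^2-1)$-dimensional space of Lipschitz functions on $Y$, compactly supported and vanishing on $\partial Y$, on which $Q$ is negative definite.}

For every tile $T\subset Y$ except one, let $\psi_T$ equal $\mathbf n_3$ on $T$ and $0$ elsewhere. The function $\mathbf n_3$ is a Jacobi field that vanishes on $\partial T$ and decays exponentially. So $Q$ vanishes identically on the span of the $\psi_T$.

Every element of this span vanishes on the omitted tile. By unique continuation, no nonzero element is a Jacobi field on the connected interior of $Y$. Hence there are functions $g_T\in C_0^\infty(\operatorname{int}Y)$ with $Q(\psi_T,g_{T'})=\delta_{TT'}$. On the functions $\psi_T-\epsilon g_T$, the matrix of $Q$ is $-2\epsilon I+O(\epsilon^2)$. Fix a small $\epsilon$ and cut off far along the ends. This proves the claim.

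\medskip\noindent{\bf The count.} The dilated joints contain copies of finitely many fixed Scherk surfaces. Take $h=\sqrt R$. The sets $Y_h$ then lie in the unmodified parts of these copies, and outside them $|A|\le e^{-c\sqrt R}$.

Let $N_1$ be the number of groups for which $Y_h$ meets $M$, and let $N_0$ be the number for which $Y_h\subset M$. The centres of the tiles have bounded density in the dilated $\R^n$. Each $Y_h$ has diameter $O(\sqrt R)$. The projection of $U\cap\Phi$ to $\R^n$ is bounded, and its boundary has measure zero. Hence
$$N_1\le CR^n/L^2+o(R^n),\qquad N_1-N_0=o(R^n),$$
with $C$ independent of $L$.

By (\ref{bounds}), $\diver_Mx^\top=2+\langle H,x\rangle\ge1$. Multiplying by $|u|^2$ and integrating by parts gives
$$\int|u|^2\le CR^2\int|\nabla^\perp u|^2\qquad\text{for normal fields }u\in H^1_0(M).$$
On each $Y_h$, write $u=u_0\mathbf n+u'$, where $u'$ is orthogonal to the three-dimensional space of that copy. The part $u'$ contributes only its Dirichlet integral to $Q$. Extend $u_0$ by zero, and impose the conditions of Claim 1 on each of the $N_1$ groups. We may assume $c_L\le1$. Then for large $R$,
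$$Q(u)\ge c_L\int|\nabla^\perp u|^2-e^{-c\sqrt R}\int|u|^2\ge R^{-3}\int|u|^2.$$
So at most $(L^2+2)N_1$ eigenvalues are smaller than $R^{-3}$.

By Claim 2, at least $(L^2-1)N_0$ eigenvalues lie below a negative number independent of $R$. Therefore
$$d\le3N_1+L^2(N_1-N_0)\le3CR^n/L^2+o(R^n).$$
Since $L$ is arbitrary, the lemma follows. This completes the proof of Theorem \ref{thmMain}. \done

\section{Geometric applications}

In the first two subsections, put $k=n-m+1$ and write $\R^n=\R^k\times\R^{m-1}$. Every $m$-plane contains a unit vector of $\R^k$. So if a symmetric matrix is at least $cI$ on $\R^k$, with $c\ge0$, and is extended by zero, then its trace on every $m$-plane is at least $c$.

\subsection{Proof of Corollary \ref{corGrad}}

Start from the unit square grid in $\R^2$, and remove the following open edges:
\begin{itemize}
\item the edge from $(i,j)$ to $(i+1,j)$, when $i-j\equiv0\pmod4$;
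\item the edge from $(i,j)$ to $(i,j+1)$, when $i-j\equiv3\pmod4$.
\end{itemize}
No two removed edges share an endpoint. So every point of the remaining herringbone pattern $\Gamma$ is interior to a horizontal or vertical segment of $\Gamma$. All maximal segments have length $3$.

We define a vector field near $\Gamma$. At a vertex $p$, let $(o_1,p_2)$ and $(p_1,o_2)$ be the midpoints of the maximal horizontal and vertical segments containing $p$. Near $p$, set $X=(x_1-o_1,x_2-o_2)$.

Along a horizontal edge at height $p_2$, the value of $o_1$ is the same at both ends. Let $a(x_1)$ be a smooth monotone function, constant near each end and equal there to the corresponding value of $o_2$. Set
$$X=\big(x_1-o_1+(x_2-p_2)a'(x_1),\ x_2-a(x_1)\big).$$
Treat the vertical edges in the same way, and make all choices periodic. The symmetric part of $DX$ equals $I$ on $\Gamma$.

Extend $X$ to a neighbourhood of $\Gamma$ in $\R^k$ by adding the components $x_3,\dots,x_k$. On a thin uniform neighbourhood $W$, the symmetric part of $DX$ is at least $I/2$, and $|X|\le3$. On $\Omega=W\times\R^{m-1}$, the field $X/36$ then gives
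$$\beta_m(\Omega)\ge\frac1{72}-\frac9{36^2}=\frac1{144}.$$

Now let $u>0$ be a supersolution with constant $\mu$, defined on a neighbourhood in $\Omega$ of the compact set
$$Z=(\Gamma\times\R^{m-1})\cap[-\pi R/2,\pi R/2]^n.$$
Put $\phi=\prod_{i=1}^n\cos(x_i/R)$. The function $\phi/u$ attains a positive maximum $1/c$ on $Z$, at a point $p$ interior to the cube. For some coordinate $m$-plane $P$, a neighbourhood of $p$ in $p+P$ lies in $Z$. There $u-c\phi$ has a zero minimum at $p$. Hence the functions
$$u-c\phi+|x-p|^4+j\operatorname{dist}(x,p+P)^2$$
have local minima at points $p_j\to p$, with $u(p_j)\to u(p)$.

Apply the viscosity inequality at $p_j$, and use $\cP^+_m\ge\operatorname{tr}_P$. In the limit we get
$$c\operatorname{tr}_PD^2\phi(p)+\mu u(p)\le0.$$
Since $\operatorname{tr}_PD^2\phi=-m\phi/R^2$, this says that $\mu\le m/R^2$. Letting $R\to\infty$ gives $\mu_m(\Omega)=0$. The bounded sets $\Omega\cap(-2R,2R)^n$ have $\beta_m\ge1/144$ and $\mu_m\le m/R^2$. \done

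\subsection{Proof of Corollary \ref{corPrism}}

We show that $\beta_m(D\times\R^{m-1})=\pi^2/(4r^2)$ for $1\le m<n$. The corollary then follows from Theorem \ref{thmMain}.

Put the circumcentre of $D$ at the origin. Let $\kappa=\pi/(2r)$ and
$$X(y)=\kappa\tan(\kappa|y|)\,y/|y|.$$
Then $DX-X\otimes X\ge\kappa^2I$ on $D$, so $\beta_m\ge\kappa^2$. This is the usual radial comparison, as in \cite{BC}.

For the upper bound, choose points $y_i\in\overline D$ with $|y_i|=r$, and weights $a_i>0$ with $\sum a_iy_i=0$. Shrink the star $\bigcup[0,y_i]$ toward an interior point of $D$. This gives a star inside $D$ whose legs have any prescribed length $r'<r$.

Let $s$ be the distance from the centre along each leg. Put $g=\cos(\pi s/2r')\,\psi$, with $\psi\in C_0^\infty(\R^{m-1})$. Give the product of the $i$-th leg with $\R^{m-1}$ the measure $a_ig^2$, normalized to total mass one, and set $\xi=\nabla g/g$. When we integrate by parts, the boundary terms at the centre cancel because $\sum a_iy_i=0$. So this is a balanced pair. Its energy is
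$$\Big(\frac{\pi}{2r'}\Big)^2+\frac{\int|\nabla\psi|^2}{\int\psi^2},$$
which can be made arbitrarily close to $\kappa^2$. Theorem \ref{thmRiem} gives $\beta_m\le\kappa^2$. \done

A flat section contains a direction of $\R^k$, along which its chords have length at most $\operatorname{diam}D$. So it has $\lambda^*\ge\pi^2/(\operatorname{diam}D)^2$. For $m=1$, all minimal submanifolds are flat. This justifies the comments after Corollary \ref{corPrism}.

\subsection{Proof of Corollary \ref{corComplete}}

We use the following result \cite[Theorem 1.1]{ADFL}. Let $n\ge3$. Every $C^1$ conformal minimal immersion of a compact bordered Riemann surface into $\R^n$ is a uniform limit of continuous maps that are complete conformal minimal immersions of the interior.

Let $\lambda>\beta_2(\Omega)$. By Theorem \ref{thmMain}, there are a minimal surface $M\to\Omega$ and a function $f\in C_0^\infty(M)$ with Rayleigh quotient less than $\lambda$. Passing to the orientation cover and to a suitable component, we may assume that $M$ is connected and oriented.

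Apply the quoted result to a compact smooth subdomain that contains $\supp f$ in its interior. The approximating maps eventually take values in $\Omega$. They are harmonic, so they converge smoothly on $\supp f$. Hence the Rayleigh quotient of $f$ is eventually less than $\lambda$ for these complete surfaces as well. The reverse inequality is part of Theorem \ref{thmRiem}. \done

\end{document}
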